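# The pro-nilpotent Lawrence-Krammer-Bigelow representation is universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palmer and Soulié lifted the Lawrence-Krammer-Bigelow (LKB) representation of the braid group $\mathbf B_n$ to a pro-nilpotent tower of representations. We prove, for $n\ge 5$, that their tower of groups is the only one with abelianisation $\mathbb Z^2$ that carries such a lift. After completion and an explicit localisation, every lift over every nilpotent tower is induced from theirs, up to a twist. We also show that the higher Lawrence representations have no analogous lift. The proofs rest on a computation of the extension groups between Lawrence representations with non-commutative coefficients.

## Introduction

Lawrence [Law] associated to each $k\ge2$ a representation $V(k)$ of $\mathbf B_n$ over $\Lambda=\mathbb Z[\mathbb Z^2]=\mathbb Z[q^{\pm1},t^{\pm1}]$. It is a twisted Borel-Moore homology group of the space of $k$-point configurations in the $n$-punctured disc. The case $k=2$ is the LKB representation, which is faithful by theorems of Bigelow [Big1] and Krammer [Kra].

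Palmer and Soulié [PS, §4] lifted $V(k)$ to a representation $V_{\mathbf R}(k)$ over the group ring of the ribbon braid group $\mathbf{RB}_k=\mathbb Z^k\rtimes\mathbf B_k$. As a right module it is free of rank $\ell=\binom{n+k-2}{k}$. Write $\Gamma_r$ for the lower central series and put $Q_r=\mathbf{RB}_2/\Gamma_r$. For $n\ge3$, their main theorem says that the representations
$$V_r=V_{\mathbf R}(2)\otimes_{\mathbb Z[\mathbf{RB}_2]}\mathbb Z[Q_r]$$
form a pro-nilpotent tower with bottom layer $V(2)$. They also observe that $V_{\mathbf R}(k)$ gives no such tower for $k\ge3$. This leaves open which towers exist over $V(k)$, by homological constructions or any others. We answer this question for $n\ge k+3$.

**Classification of pro-nilpotent lifts.** A *nilpotent tower* $P_\bullet$ is a sequence of surjections $\cdots\to P_3\to P_2=\mathbb Z^2$ in which $P_r$ has nilpotency class exactly $r-1$. We call it *tight* if each $P_r\to\mathbb Z^2$ is the abelianisation, as holds for $Q_\bullet$.

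A *pro-nilpotent lift* of $V(k)$ over $P_\bullet$ consists of representations $U_r$ of $\mathbf B_n$ on finitely generated projective right $\mathbb Z[P_r]$-modules, with $U_2=V(k)$, and isomorphisms $U_{r+1}\otimes_{\mathbb Z[P_{r+1}]}\mathbb Z[P_r]\cong U_r$. This is the notion of [PS, §1] with projectivity added, which excludes the trivial choice $U_r=V(k)$.

Let $G_k=\mathbf{RB}_k\times\langle c\rangle$, with $c$ of infinite order. For a left $G_k$-module $W$, define a $\mathbf B_n$-module by
$$\mathcal LW=V_{\mathbf R}(k)\otimes_{\mathbb Z[\mathbf{RB}_k]}W,\qquad \beta(v\otimes w)=\beta v\otimes c^{|\beta|}w,$$
where $|\beta|$ is the exponent sum of $\beta$. A homomorphism $\rho\colon G_k\to A^\times$ to the units of a ring gives a representation $V_\rho=\mathcal LA$ over $A$. To obtain its matrices, one applies $\rho$ to the entries of those of $V_{\mathbf R}(k)$ and *twists* each standard generator by $\rho(c)$.

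In §1 we define an element $\delta\in\Lambda$, an explicit product of binomials $1-q^at^b$. Given a tower $P_\bullet$, let $I_r=\ker(\mathbb Z[P_r]\to\Lambda)$ and set
$$A_{r,m}=(\mathbb Z[P_r]/I_r^m)[\delta^{-1}],\qquad \widehat A_r=\lim_m A_{r,m}.$$
These localisations are constructed in §5.1.

**Theorem A.** *Let $k\ge2$ and $n\ge k+3$.*

1. *The representation $V(k)$ has a pro-nilpotent lift over a tight tower $P_\bullet$ if and only if $k=2$ and $P_\bullet\cong Q_\bullet$ as towers over $\mathbb Z^2$.*
2. *Let $U_\bullet$ be a pro-nilpotent lift of $V(k)$ over any nilpotent tower. There are compatible homomorphisms $\rho_r\colon G_k\to\widehat A_r^\times$, lifting the abelianisation of $\mathbf{RB}_k$ and $c\mapsto1$, and compatible isomorphisms $V_{\rho_r}\cong U_r\otimes\widehat A_r$ lifting the identity of $V(k)[\delta^{-1}]$. The family $(\rho_r)$ is unique up to conjugation.*
3. *If $k=2$, each $U_r\otimes A_{r,m}$ is obtained from some layer $V_s$ by extension of scalars and a twist. If $k\ge3$, it is obtained in this way from $V(k)$ itself.*

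The "if" direction of (1) is the main theorem of [PS]; the rest is new. Part (1) involves neither localisation nor completion. Its tightness hypothesis is needed, because over a tower of direct products $\mathbb Z^2\times N_r$ any $V(k)$ lifts by extension of scalars.

**The universal deformation.** Theorem A follows from a statement about arbitrary rings. We call a $G_k$-module *non-resonant* if $c-1$ acts nilpotently and $1-g$ acts bijectively for all $g$ in a finite set given in Definition 1.2. A homomorphism $G_k\to A^\times$ is non-resonant if the resulting module $A$ is.

**Theorem B.** *Let $k\ge1$ and $n\ge k+3$. Let $J$ be a nilpotent two-sided ideal of a ring $A$, and let $\bar\rho\colon G_k\to(A/J)^\times$ be non-resonant. Let $U$ be a representation of $\mathbf B_n$ on a projective right $A$-module, with an isomorphism $\alpha\colon V_{\bar\rho}\cong U/UJ$.*

*Then $\bar\rho$ has a lift $\rho\colon G_k\to A^\times$ for which $\alpha$ lifts to an isomorphism $V_\rho\cong U$. Two such pairs of lifts differ by conjugation by a unique element of $1+J$.*

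**Extensions.** The topological input is the following computation. Here $\mathbf B_{k,n}$ is the partitioned braid group, which acts on $G_k$-modules through a surjection recalled in §1.

**Theorem C.** *Let $k\ge1$ and $n\ge k+3$. For non-resonant modules $W,W'$ there are natural isomorphisms*
$$\operatorname{Ext}^i_{\mathbb Z[\mathbf B_{k,n}]}(W,W')\cong\operatorname{Ext}^i_{\mathbb Z[\mathbf B_n]}(\mathcal LW,\mathcal LW')\qquad(0\le i\le n-k-2).$$
*The functor $\mathcal L$ is fully faithful on non-resonant modules, and its essential image is closed under extensions.*

No finiteness condition is placed on $W$ or $W'$, and they may have torsion. This matters because the layers of $V_\bullet$ are linked by extensions in characteristic $2$.

**Complex representations.** Let $W(w,x,\tau)$ be the $G_2$-module $\mathbb C^2$ given, in the notation of §1, by
$$q_1\mapsto\begin{pmatrix}w&0\\0&x\end{pmatrix},\qquad t\mapsto\begin{pmatrix}0&\tau\\ \tau&0\end{pmatrix},\qquad c\mapsto1 .$$
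For algebraically independent parameters this is, up to conjugacy, the matrix embedding of [PS, §4.4]. It was introduced there partly with irreducibility questions in mind.

**Corollary D.** *Let $n\ge5$ and let $w,x,\tau\in\mathbb C$ be algebraically independent. Then $\mathcal LW(w,x,\tau)$ is irreducible. It has a Zariski open neighbourhood in $\operatorname{Hom}(\mathbf B_n,\mathrm{GL}_{n(n-1)}(\mathbb C))$ in which every point is conjugate to some $\mathcal LW(w',x',\tau')$ tensored with a character of $\mathbf B_n$.*

Thus, apart from characters, the three-variable LKB representation admits no fourth variable. We do not treat resonant parameters or the range $n<k+3$; for the LKB representation this omits $n=3,4$. Some bound is necessary, since for $n=2$ the rank-one representation $V(k)$ lifts over every tower.

**Related work.** Generic irreducibility of $V(k)$ is due to Zinno [Zin] for $k=2$ and to Jackson and Kerler [JK] in general. Hoang and Soulié [HS] compute the degree-zero (co)homology of $\mathbf B_n$ with coefficients in the LKB representation and its dual. They also compute the coinvariants of a tensor product of two Burau representations, which is close to the case $k=1$, $i=0$ of Theorem C for characters.

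Our proof of Theorem C composes an integral kernel with its dual and shows that only the diagonal contributes. This idea is familiar from Katz's middle convolution [Kat]. The vanishing away from the diagonal is similar in spirit to Hoang's vanishing theorem for rank-one local systems defined by resultants [Hoa].

**Outline.** Non-resonant modules are introduced in §1, and in §2 we express $\mathcal L$ as a direct image of local systems. Theorem C is proved in §3 and Theorem B in §4. We deduce Theorem A in §5 and Corollary D in §6.

## 1. Ribbon braid groups and non-resonant modules

Let $C_\lambda(\Sigma)$ be the space of configurations in $\Sigma$ partitioned into unordered blocks of sizes $\lambda$, and let $\mathrm{Conf}_d(\Sigma)$ be the ordered configuration space. Put $X=C_{k,n}(\mathbb C)$ and $Z=C_n(\mathbb C)$. A point of $X$ is a pair $(x,z)$, consisting of $k$ *mobile points* and $n$ *punctures*. Forgetting $x$ defines a fibre bundle $p\colon X\to Z$. We regard $\mathbf B_n$ as the subgroup of $\mathbf B_{k,n}=\pi_1(X)$ in which the mobile points stay fixed, far from the punctures.

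Write $q_1,\dots,q_k$ for the basis of $\mathbb Z^k\subset\mathbf{RB}_k$. For $k\ge2$, write $t$ for the first standard generator of $\mathbf B_k$. The abelianisation of $\mathbf{RB}_k$ sends each $q_i$ to $q$.

The group $\mathbf{RB}_k$ is the fundamental group of $(\mathrm{Conf}_k(\mathbb C)\times(\mathbb C^\times)^k)/\mathfrak S_k$. Labelling each mobile point $x_i$ by $\prod_j(x_i-z_j)$ therefore defines a homomorphism $\mathbf B_{k,n}\to\mathbf{RB}_k$. Together with the exponent sum of the braid of punctures, this gives
$$\phi\colon\mathbf B_{k,n}\longrightarrow G_k .$$
On the fibre of $p$ it is the homomorphism used in [PS, §4.2] to define $V_{\mathbf R}(k)$. On $\mathbf B_n$ it is $\beta\mapsto c^{|\beta|}$.

The next lemma is a variant of computations of lower central quotients in [DPS].

**Lemma 1.1.** *For $n\ge3$, the map $\phi$ is surjective, and its kernel is the normal closure of $[\mathbf B_n,\mathbf B_n]$.*

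*Proof.* Let $s_i$ be the standard generators of $\mathbf B_{k+n}$. The subgroup $\mathbf B_{k,n}$ is generated by $\zeta=s_k^2$ and the $s_i$ with $i\ne k$. We have $\phi(\zeta)=q_k$, $\phi(s_i)=s_i$ for $i<k$, and $\phi(s_i)=c$ for $i>k$.

Let $H$ be the quotient of $\mathbf B_{k,n}$ by the stated normal closure. In $H$ the $s_i$ with $i>k$ all equal one element $c$. It is central, because $s_{k+2}$ commutes with $\zeta$ and with $\mathbf B_k$.

Suppose that $k\ge2$ and put $s=s_{k-1}$. In $\mathbf B_{k+n}$, the element $\zeta$ commutes with $s\zeta s$. It also commutes with $ss_{k+1}^{-1}\zeta s_{k+1}s^{-1}$, as one sees by conjugating the commuting pair $s_{k-1}^2,\ s_{k+1}^2$ by $ss_k$. So in $H$ it commutes with $s\zeta s^{-1}$, and hence with $s^2$.

The elements $s_1,\dots,s_{k-2},s^2$ generate the stabiliser of the $k$-th strand in $\mathbf B_k$. Thus $\zeta=\zeta_k$ has conjugates $\zeta_1,\dots,\zeta_k$ in $H$, which $\mathbf B_k$ permutes through $\mathfrak S_k$. Since $\zeta_k$ commutes with $\zeta_{k-1}$, they commute pairwise.

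For every $k\ge1$ we therefore have a surjection $G_k\to H$ with $q_i\mapsto\zeta_i$. Its composite with the map induced by $\phi$ is the identity, so it is an isomorphism. ∎

Let $\Delta_j^2\in\mathbf B_k$ be the full twist on the first $j$ strands. Put
$$\theta_{j,m}=(q_1\cdots q_j)^m\Delta_j^2,\qquad\theta_{0,m}=1 .$$
Up to conjugacy and orientation, $\phi$ has the following values on two kinds of loop.

- **(L1)** One rigid rotation of a small cluster of $j$ mobile points and $m$ punctures is sent to $\theta_{j,m}\,c^{m(m-1)}$.
- **(L2)** One rigid rotation of $k-j$ distant mobile points around all the other points is sent to $\theta_{k,n}\theta_{j,n}^{-1}$.

**Definition 1.2.** Let $\mathcal S\subset\mathbf{RB}_k$ consist of the elements
$$\theta_{j,m}\quad\bigl(1\le j\le k,\ 0\le m\le n,\ (j,m)\neq(1,0)\bigr),\qquad\quad\theta_{k,n}\theta_{j,n}^{-1}\quad(0\le j<k).$$
A $G_k$-module is *non-resonant* if $c-1$ acts nilpotently and $1-g$ acts bijectively for all $g\in\mathcal S$. For $k\ge2$ we set $\delta=\prod_{g\in\mathcal S}(1-\bar g)\in\Lambda$, where $\bar g$ is the image of $g$ in $\mathbb Z^2$.

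The bijectivity condition passes to conjugates and inverses of elements of $\mathcal S$. Since $\bar\theta_{j,m}=q^{jm}t^{j(j-1)}$, the element $\delta$ is a polynomial in $q,t$ with constant term $1$. Multiplication by $\delta$ is therefore injective on $\Lambda\otimes M$ for every abelian group $M$.

**Lemma 1.3.** *Let $n\ge3$. If $0\to W'\to E\to W\to0$ is an exact sequence of $\mathbf B_{k,n}$-modules in which $W$ and $W'$ are non-resonant $G_k$-modules, then $E$ is also a non-resonant $G_k$-module.*

*Proof.* The augmentation ideal of $\mathbb Z[\mathbf B_n]$ acts nilpotently on $W$ and $W'$, hence on $E$. So $\mathbf B_n$ acts on $E$ through a nilpotent group. A nilpotent group with cyclic abelianisation is cyclic, so $[\mathbf B_n,\mathbf B_n]$ acts trivially. By Lemma 1.1, $E$ is a $G_k$-module. It is non-resonant by the five lemma. ∎

We also need the following facts, essentially contained in [PS, §4.2 and §5]. Put $u=[q_1,t]=q_1tq_1^{-1}t^{-1}=q_1q_2^{-1}$.

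**Lemma 1.4.** *For $k\ge3$, every nilpotent quotient of $\mathbf{RB}_k$ is abelian. The group $\mathbf{RB}_2$ is presented by the generators $q_1,t$ and the relations $[q_1,u]=1$ and $tut^{-1}=u^{-1}$. Moreover $\Gamma_r(\mathbf{RB}_2)=\langle u^{2^{r-2}}\rangle$ for $r\ge2$.*

*Proof.* In a nilpotent quotient the standard generators of $\mathbf B_k$ coincide. If $k\ge3$, the second of them commutes with $q_1$, so the quotient is abelian.

With $q_2=tq_1t^{-1}$, the two relations say that $q_1$ commutes with $q_2$ and that $tq_2t^{-1}=q_1$. These define $\mathbb Z^2\rtimes\mathbb Z$. The last claim follows from $[u^a,q_1]=1$ and $[u^a,t]=u^{2a}$. ∎

## 2. Cohomology of configuration spaces

Local systems are locally constant sheaves of arbitrary abelian groups. We use three standard facts about a local system $M$ on a manifold $S$.

- **(F1)** Suppose that $S$ is connected and has a circle action with orbit loop $\gamma$. The automorphism of $M$ defined by $\gamma$ induces the identity on cohomology. So $H^*(S;M)=0$ if $1-\gamma$ acts bijectively on $M$.
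- **(F2)** A closed co-oriented submanifold $S'\subset S$ of codimension $e$ gives a long exact Gysin sequence $\cdots\to H^{a-e}(S';M)\to H^a(S;M)\to H^a(S\smallsetminus S';M)\to\cdots$.
- **(F3)** If the cohomology of a regular covering of $S$, or of the fibres of a bundle with total space $S$, vanishes below some degree, then so does that of $S$. This follows from the Cartan-Leray and Leray-Serre spectral sequences.

The next lemma is a form of the non-resonance criterion of Cohen, Dimca and Orlik [CDO]. The reduction to configurations on arcs follows Bigelow [Big2].

**Lemma 2.1.** *Let $T\subset\mathbb{CP}^1$ be a finite set with at least two points, let $o\in T$, and put $\Sigma=\mathbb{CP}^1\smallsetminus T$. Let $D\subset\Sigma$ be a union of $|T|-2$ disjoint open arcs joining the points of $T\smallsetminus\{o\}$ in a chain.*

*Let $\lambda$ be a partition of $d$ and let $M$ be a local system on $C_\lambda(\Sigma)$. Suppose that $1-\gamma$ acts bijectively on $M$ whenever $\gamma$ rotates a non-empty set of points near $o$ once around $o$ and fixes the other points. Then the Gysin map*
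$$H^{a-d}(C_\lambda(D);M)\longrightarrow H^a(C_\lambda(\Sigma);M)$$
*is an isomorphism for all $a$. In particular, the cohomology is concentrated in degree $d$.*

*Proof.* Let $O_b$ be the open set of configurations with at most $b$ points on $D$. Then $O_b\smallsetminus O_{b-1}$ is a closed co-orientable submanifold of $O_b$ of codimension $b$. Each of its components is the product of an open cell and a space of configurations of $d-b$ points in the annulus $\Sigma\smallsetminus D$.

If $b<d$, rotating the annulus gives a circle action whose orbit loop is freely homotopic to one of the loops $\gamma$. By (F1) and (F2), $H^*(O_{d-1};M)=0$. Now apply (F2) to $C_\lambda(D)=O_d\smallsetminus O_{d-1}$, which is a disjoint union of open cells. ∎

We view $G_k$-modules as local systems on $X$ by means of $\phi$, and $\mathbf B_n$-modules as local systems on $Z$. For generic rank-one complex coefficients the following proposition is classical; see [DM] and [Koh]. We adapt the usual argument to our coefficients.

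**Proposition 2.2.** *For non-resonant $W$, the natural map $Rp_!W\to Rp_*W$ is an isomorphism. Both sides are naturally isomorphic to $\mathcal LW[-k]$.*

*Proof.* Since $p$ is locally trivial, the stalks of the two sides compute $H^*_c(F;W)$ and $H^*(F;W)$, where $F=C_k(\mathbb C\smallsetminus z)$.

By (L2), Lemma 2.1 applies to $F$ with $o=\infty$. So $H^*(F;W)$ is concentrated in degree $k$. By Poincaré duality it is $H_k^{\mathrm{BM}}(F;W)$ in that degree, and this is a sum of copies of $W$ indexed by the cells of $C_k(D)$. The same cells form a basis of $V_{\mathbf R}(k)$ by [PS, §4.3]. Restricting cycles to the interior of the disc and changing coefficients therefore gives an isomorphism
$$V_{\mathbf R}(k)\otimes_{\mathbb Z[\mathbf{RB}_k]}W\cong H_k^{\mathrm{BM}}(F;W).$$
The monodromy of $\beta\in\mathbf B_n$ is induced by the corresponding homeomorphism of $F$, lifted to $W$ so as to act by $\phi(\beta)=c^{|\beta|}$ over a distant base point. This identifies $R^kp_*W$ with $\mathcal LW$.

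It remains to compare $H^*_c$ with $H^*$. Put $\widetilde F=\mathrm{Conf}_k(\mathbb C\smallsetminus z)$. Let $\overline F$ be the fibre over $(z,\infty)$ of the forgetful map $\overline{\mathcal M}_{0,n+1+k}\to\overline{\mathcal M}_{0,n+1}$ of moduli spaces of stable curves [Knu]. It is a smooth $\mathfrak S_k$-equivariant compactification of $\widetilde F$ with normal crossing boundary.

Each boundary component corresponds to a set of mobile points that collide with each other, collide with one puncture, or go to infinity. By (L1) and (L2), its meridian is sent to a conjugate of an element of $\mathcal S$ or of its inverse. By (F1), the direct image of $W$ under $\widetilde F\hookrightarrow\overline F$ has zero derived stalks along the boundary.

The same holds for $\jmath\colon F\hookrightarrow\overline F/\mathfrak S_k$. Indeed, apply the Cartan-Leray spectral sequence over neighbourhoods of a boundary point and pass to the colimit, which commutes with the cohomology of the finite group $\mathfrak S_k$. Hence $\jmath_!W\cong R\jmath_*W$. As $\overline F/\mathfrak S_k$ is compact, $H^*_c(F;W)\cong H^*(F;W)$. ∎

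## 3. Extensions of ribbon Lawrence representations

Let $Y=X\times_ZX$, with projections $p_1,p_2\colon Y\to X$. Its points are triples $(x,y,z)$ in which $x$ and $y$ avoid $z$ but may meet each other. Let $\iota\colon X\to Y$ be the diagonal and $Y^\circ$ its complement. Morphisms in the derived category of sheaves on a space $S$ are denoted by $\operatorname{Hom}_S$.

### 3.1. Vanishing away from the diagonal

**Proposition 3.1.** *If $W$ and $W'$ are non-resonant, then $\operatorname{Hom}_{Y^\circ}(p_1^*W,p_2^*W'[a])=0$ for $a\le n+k-2$.*

*Proof.* The cohomology sheaves of $R\mathcal Hom(p_1^*W,p_2^*W')$ are local systems with stalks $\operatorname{Hom}_{\mathbb Z}(W,W')$ and $\operatorname{Ext}^1_{\mathbb Z}(W,W')$, in degrees $0$ and $1$. Let $M$ be either of them. It suffices to prove that $H^a(Y^\circ;M)=0$ for $a\le n+k-2$.

Let $Y_e$ be the locus where $|x\cap y|=e$. It is a closed complex submanifold of complex codimension $e$ in the open set $Y_0\cup\dots\cup Y_e$. We have $Y^\circ=Y_0\cup\dots\cup Y_{k-1}$.

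Fix $e<k$. Ordering each of the sets $x\smallsetminus y$, $x\cap y$, $y\smallsetminus x$ and $z$ gives a regular covering $\mathrm{Conf}_{n+2k-e}(\mathbb C)\to Y_e$. Let $x_1$ be the first point of $x\smallsetminus y$. Remembering only $x_1$ and $y$ makes this covering space a fibre bundle with fibre
$$\mathrm{Conf}_{n+k-e-1}\bigl(\mathbb C\smallsetminus(y\cup\{x_1\})\bigr).$$
We check the hypothesis of Lemma 2.1 for this fibre, with $o=x_1$.

A loop $\gamma$ as in that lemma rotates a cluster containing $m$ punctures and $j\ge1$ points of $x$, counting $x_1$. We have $(j,m)\ne(1,0)$, and the cluster contains no point of $y$. By (L1), with a suitable orientation $\gamma$ acts on $W$ by $gc^{m(m-1)}$, where $g$ is conjugate to $\theta_{j,m}$. It acts on $W'$ by $c^{m(m-1)}$.

So $\gamma$ acts on $M$ as a product $\gamma_1\gamma_2$ of commuting automorphisms. Here $\gamma_1$ is induced by $g^{-1}$, so $1-\gamma_1$ is bijective, and $\gamma_2$ is induced by the powers of $c$, so it is unipotent. Therefore
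$$1-\gamma_1\gamma_2=(1-\gamma_1)+\gamma_1(1-\gamma_2)$$
is bijective.

Lemma 2.1 and (F3) now give $H^b(Y_e;M)=0$ for $b\le n+k-e-2$. If $a\le n+k-2$, then $b=a-2e$ lies in this range for every $e$. Repeated use of (F2) finishes the proof. ∎

### 3.2. The contribution of the diagonal

We use the formalism of [KS, Ch. III]. Specifically, $p^!$ is right adjoint to $Rp_!$, and there is a base change isomorphism $p^!Rp_*\cong Rp_{1*}p_2^!$. Also $p_2^!\cong p_2^*[2k]$, since $p_2$ is a bundle with oriented fibres of real dimension $2k$.

*Proof of Theorem C.* Adjunction and base change give
$$\operatorname{Hom}_Z(Rp_!W,Rp_*W'[i])\cong\operatorname{Hom}_Y(p_1^*W,p_2^!W'[i]).\tag{3.1}$$
Let $\jmath\colon Y^\circ\to Y$ be the inclusion. Since $p_2\iota=\mathrm{id}$, we have $\iota^!p_2^!W'=W'$, and so there is a distinguished triangle
$$\iota_*W'\longrightarrow p_2^!W'\longrightarrow R\jmath_*\jmath^*p_2^*W'[2k]\longrightarrow .$$
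Apply $\operatorname{Hom}_Y(p_1^*W,-[i])$. The first term gives $\operatorname{Hom}_X(W,W'[i])$, because $p_1\iota=\mathrm{id}$. By Proposition 3.1, the third term gives zero when $i+2k\le n+k-2$. Combining this with (3.1), we obtain bijections
$$\operatorname{Hom}_X(W,W'[i])\longrightarrow\operatorname{Hom}_Z(Rp_!W,Rp_*W'[i])\qquad(i\le n-k-2).\tag{3.2}$$

We next relate (3.2) to the functor $Rp_!$. By construction, it sends $f$ to $\eta_{W'}[i]\circ Rp_!(f)$, where $\eta_{W'}\colon Rp_!W'\to Rp_*W'$ is adjoint to
$$W'=Rp_{1*}\iota_*W'\longrightarrow Rp_{1*}p_2^!W'\cong p^!Rp_*W'.$$
By Proposition 2.2 we may regard $\eta$ as a natural endomorphism of $Rp_!$ on non-resonant modules.

Taking $i=0$ and $W=W'$ in (3.2), we find an endomorphism $f$ of $W'$ with $\eta_{W'}\circ Rp_!(f)=\mathrm{id}$. The two factors commute by naturality, so $\eta_{W'}$ is invertible. Hence $f\mapsto Rp_!(f)$ is a bijection
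$$\operatorname{Hom}_X(W,W'[i])\cong\operatorname{Hom}_Z(\mathcal LW,\mathcal LW'[i])\qquad(i\le n-k-2).$$
The manifolds $X$ and $Z$ are aspherical, so these are the Ext groups in the statement.

For $i=0$ the bijection is $f\mapsto\mathcal Lf$. Since $\phi$ is surjective, $\mathcal L$ is fully faithful.

The case $i=1$ is in range because $n\ge k+3$. A class on the left is represented by an extension $E$ of $W$ by $W'$, which is a non-resonant $G_k$-module by Lemma 1.3. By Proposition 2.2 its image is, up to sign, the class of
$$0\to\mathcal LW'\to\mathcal LE\to\mathcal LW\to0 .$$
Thus every extension of $\mathcal LW$ by $\mathcal LW'$ is isomorphic to some $\mathcal LE$. ∎

## 4. Deformations over non-commutative rings

*Proof of Theorem B.* Put $\bar A=A/J$. Each $J^i/J^{i+1}$ is a left $\bar A$-module, and so is a non-resonant $G_k$-module through $\bar\rho$. Since $U$ is projective, $\alpha$ gives isomorphisms of $\mathbf B_n$-modules
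$$UJ^i/UJ^{i+1}\cong(U/UJ)\otimes_{\bar A}J^i/J^{i+1}\cong\mathcal L(J^i/J^{i+1}).$$
The filtration by the $UJ^i$ is finite. By Theorem C, $U\cong\mathcal LW$ as a $\mathbf B_n$-module for some non-resonant $W$.

The ring $A$ acts on $U$ by $\mathbf B_n$-endomorphisms. By full faithfulness, this action comes from a right $A$-module structure on $W$ that commutes with $G_k$. As a right $A$-module we then have $U\cong W^{\ell}$, so $W$ is projective.

The quotient $W/WJ$ is non-resonant, and $\mathcal L(W/WJ)=U/UJ$. Hence $\alpha=\mathcal L(a)$ for an isomorphism of $G_k$-modules $a\colon\bar A\to W/WJ$. Since $\mathcal L$ is faithful, $a$ is right $A$-linear.

Choose $w\in W$ lifting $a(1)$. The map $A\to W$, $b\mapsto wb$, is surjective because $J$ is nilpotent, and it splits because $W$ is projective. Its kernel $K$ therefore satisfies $K=KJ$, so $K=0$. Under the resulting identification $W=A$, the group $G_k$ acts through a homomorphism $\rho\colon G_k\to A^\times$ lifting $\bar\rho$. The isomorphism $V_\rho\cong U$ lifts $\alpha$.

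For uniqueness, note that every lift of $\bar\rho$ is non-resonant, since $J$ is nilpotent. Two solutions give an isomorphism $V_\rho\cong V_{\rho'}$ that is the identity modulo $J$. By Theorem C it is induced by a unique $G_k$-equivariant automorphism of the right module $A$. This is left multiplication by an element $b\in1+J$, and equivariance says that $\rho'=b\rho b^{-1}$. ∎

## 5. Pro-nilpotent towers

### 5.1. The localised ground rings

Let $P$ be a nilpotent group with a surjection onto $\mathbb Z^2$, with kernel $N$. Put $I=\ker(\mathbb Z[P]\to\Lambda)$ and $\Lambda_\delta=\Lambda[\delta^{-1}]$. The localisation argument below is the usual one for Kapranov's NC-nilpotent rings [Kap].

**Lemma 5.1.** *Let $R=\mathbb Z[P]/I^m$, and let $\tilde\delta\in R$ be a lift of $\delta$.*

1. *The Ore localisation $A=R[\tilde\delta^{-1}]$ exists, does not depend on the lift, and contains $R$. The ideal $J=IA$ is two-sided and nilpotent, and $A/J=\Lambda_\delta$.*
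2. *The group $A^\times$ is nilpotent.*
3. *If $m=2$, then $J\cong\Lambda_\delta\otimes N^{\mathrm{ab}}$ as a left module. The element $\nu-1$ corresponds to $1\otimes\nu$ for $\nu\in N$, and conjugation by $P$ acts on the second factor.*

*Proof.* Let $\mathfrak n$ be the augmentation ideal of $\mathbb Z[N]$. Since $\mathbb Z[P]$ is free over $\mathbb Z[N]$, we have
$$I^j/I^{j+1}\cong\Lambda\otimes\mathfrak n^j/\mathfrak n^{j+1},\tag{5.1}$$
with conjugation by $P$ acting on the second factor. That factor is a quotient of $(N^{\mathrm{ab}})^{\otimes j}$, on which $P$ acts nilpotently.

We may therefore refine the $I$-adic filtration to a chain of two-sided ideals $R=F_0\supset F_1=I\supset\dots\supset F_s=0$ such that $P$ acts trivially by conjugation on each quotient. Equivalently, each $F_i/F_{i+1}$ is a $\Lambda$-bimodule whose left and right actions agree.

In particular $\operatorname{ad}(\tilde\delta)^s=0$. Expanding this identity shows that the powers of $\tilde\delta$ form a two-sided denominator set and that $F_iA=AF_i$. Localisation is exact, so $F_iA/F_{i+1}A=(F_i/F_{i+1})[\delta^{-1}]$, again with equal left and right actions.

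Thus $J$ is nilpotent with quotient $\Lambda_\delta$, and every lift of $\delta$ is a unit of $A$. The map $R\to A$ is injective because $\delta$ acts injectively on each group (5.1). This proves (1).

By induction, $\Gamma_{i+1}(A^\times)\subset1+F_iA$ for $i\ge1$, which proves (2). Part (3) follows from (5.1) with $j=1$. ∎

### 5.2. The universal property

*Proof of Theorem A(2) and (3).* Consider the surjections
$$\cdots\to A_{4,4}\to A_{3,3}\to A_{2,2}=\Lambda_\delta .$$
Their kernels are nilpotent by Lemma 5.1. By the definition of $\delta$, the homomorphism $G_k\to\Lambda_\delta^\times$ given by abelianisation and $c\mapsto1$ is non-resonant. The associated representation is $V(k)[\delta^{-1}]$.

Applying Theorem B successively to the representations $U_s\otimes A_{s,s}$, we obtain compatible homomorphisms $G_k\to A_{s,s}^\times$ and compatible isomorphisms. Each $A_{r,m}$ is a quotient of $A_{s,s}$ for $s\ge r,m$, so we obtain the same data over every $A_{r,m}$.

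Now take the limit over $m$. It commutes with the tensor products, since $U_r$ and $V_{\mathbf R}(k)$ are finitely generated projective. This proves existence in (2).

Given two solutions, Theorem B applied to $A_{s,s}\to\Lambda_\delta$ provides a unique conjugating element for each $s$. Uniqueness makes these elements compatible, which completes the proof of (2).

By Lemma 5.1(2), the homomorphism $G_k\to A_{r,m}^\times$ factors through $G_k/\Gamma_s$ for some $s\ge2$. This group is $Q_s\times\langle c\rangle$ if $k=2$. By Lemma 1.4 it is $\mathbb Z^2\times\langle c\rangle$ if $k\ge3$. This proves (3). ∎

### 5.3. Uniqueness of the tower of groups

*Proof of Theorem A(1).* The lift of $V(2)$ over $Q_\bullet$ is the one constructed in [PS, §4]. Conversely, suppose that $V(k)$ has a pro-nilpotent lift over a tight tower $P_\bullet$. Choose lifts $a,b\in\lim_rP_r$ of $q,t\in\mathbb Z^2$.

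Fix $r\ge3$ and write $P=P_r$. By tightness $N=[P,P]$. Since $P$ is nilpotent, it is generated by $a$ and $b$, so $N$ is the normal closure of $v=[a,b]$.

Let $\Lambda'$ be a second copy of $\mathbb Z[\mathbb Z^2]$, acting on $M=N^{\mathrm{ab}}$ by conjugation. Denote its generators by $q',t'$ and its augmentation ideal by $\mathfrak a$. Then $v$ generates $M$ over $\Lambda'$, and $\mathfrak a$ acts nilpotently on $M$.

Take $A=A_{r,2}$, with its square-zero ideal $J=\Lambda_\delta\otimes M$. Part (2) gives a homomorphism $\rho\colon\mathbf{RB}_k\to A^\times$ with
$$\rho(q_1)\in a(1+J),\qquad\rho(t)\in b(1+J).$$
The group $1+J$ is abelian, and $P$ centralises it modulo $1+\mathfrak aJ$. Consequently
$$\rho(u)=1+\omega,\qquad\omega\equiv1\otimes v\pmod{\mathfrak aJ}.$$
Since $\mathfrak a$ acts nilpotently, $\omega$ generates $J$ over the commutative ring $\Lambda_\delta\otimes\Lambda'$. Recall from §1 that the map $M\to\Lambda_\delta\otimes M$ is injective.

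Suppose that $k\ge3$. Then $\rho$ has abelian image by Lemmas 1.4 and 5.1(2), so $\omega=0$ and $M=0$. As $N$ is nilpotent, it is trivial. This contradicts the fact that $P$ has class $r-1\ge2$. Therefore $k=2$.

Conjugation by $\rho(q_1)$ and $\rho(t)$ acts on $J$ as $q'$ and $t'$ respectively. The relations of Lemma 1.4 give
$$(q'-1)\omega=0,\qquad(t'+1)\omega=0 .$$
So $q'-1$ and $t'+1$ annihilate $J$, and hence $M$. It follows that $M$ is generated by $v$ as an abelian group. Since $N$ is nilpotent, $N=\langle v\rangle=M$. Thus $[a,v]=1$ and $bvb^{-1}=v^{-1}$ hold in $P$.

By Lemma 1.4, the assignment $q_1\mapsto a$, $t\mapsto b$ defines a surjection $\mathbf{RB}_2\to P_r$. It is an isomorphism on abelianisations, so its kernel lies in $\langle u\rangle$. Because $P_r$ has class exactly $r-1$, we have $v^{2^{r-2}}=1$ and $v^{2^{r-3}}\ne1$. The kernel is therefore $\langle u^{2^{r-2}}\rangle=\Gamma_r(\mathbf{RB}_2)$.

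We obtain isomorphisms $Q_r\cong P_r$ over $\mathbb Z^2$. They are compatible, since $a$ and $b$ were chosen in the inverse limit. ∎

**Remark 5.2.** For the tower $Q_\bullet$, the group $N$ is a finite $2$-group, so $\bigcap_m I_r^m=0$. By Lemma 5.1(1), $\mathbb Z[Q_r]$ embeds in $\widehat A_r$.

**Remark 5.3.** Over any tower, the non-commutativity is confined to the prime $2$. For $k=2$, the image of $u$ in $A_{r,m}^\times$ is unipotent and has order a power of $2$. It therefore becomes trivial in $A_{r,m}[\frac12]$. Over that ring, every lift is a twisted scalar extension of $V(2)$.

## 6. Complex representations

*Proof of Corollary D.* Write $W=W(w,x,\tau)$. Each element of $\mathcal S$ acts on $W$ diagonally, by non-trivial monomials in $w,x,\tau$. So $W$ is non-resonant.

*Irreducibility.* Let $K$ be an algebraic closure of $\mathbb Q(w,\tau)$. Embed $\mathbb Q(w,x,\tau)$ in $K(\!(\varepsilon)\!)$ by $x\mapsto w+\varepsilon$. If $\mathcal LW$ is reducible over $\mathbb C$, then it is reducible over a finite extension of $K(\!(\varepsilon)\!)$. Let $\mathcal O$ be the valuation ring of this extension and $\pi$ a uniformiser.

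Regard $W$ as $\mathcal O^2$, and choose a saturated invariant submodule $E\subset\mathcal LW$ that is non-zero and proper. We have $W/\pi W=\chi_+\oplus\chi_-$, where $\chi_\pm$ sends $q_1$ and $q_2$ to $w$ and sends $t$ to $\pm\tau$. The modules $\mathcal L\chi_\pm$ are generic LKB representations, so they are absolutely irreducible [Zin]. Hence $E/\pi E$ is isomorphic to one of them.

By Theorem B, for each $m$ we have $E/\pi^mE\cong V_\rho$ for some $\rho\colon G_2\to(\mathcal O/\pi^m)^\times$. By Theorem C, its inclusion in $\mathcal L(W/\pi^mW)$ comes from an equivariant $\mathcal O$-linear injection
$$\mathcal O/\pi^m\longrightarrow W/\pi^mW .$$
The element $q_1-q_2$ kills the source, because $\mathcal O$ is commutative. It acts on the target as $\operatorname{diag}(-\varepsilon,\varepsilon)$. Thus $\varepsilon\in\pi^m\mathcal O$ for all $m$, a contradiction.

*Openness.* Let $\rho_0\colon G_2\to\mathrm{GL}_2(\mathbb C)$ be the action on $W$. Consider the morphism of finite-type $\mathbb C$-schemes
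$$\mu\colon\mathrm{GL}_{2\ell}\times\operatorname{Hom}(G_2,\mathrm{GL}_2)\longrightarrow\operatorname{Hom}(\mathbf B_n,\mathrm{GL}_{2\ell}),\qquad(g,\rho)\longmapsto gV_\rho g^{-1},$$
where $2\ell=n(n-1)$.

For a surjection $R\to\bar R$ of Artinian local $\mathbb C$-algebras with residue field $\mathbb C$, apply Theorem B to $\mathrm{Mat}_2(R)\to\mathrm{Mat}_2(\bar R)$. This verifies the infinitesimal lifting criterion for $\mu$ at $(1,\rho_0)$. So $\mu$ is smooth, and hence open, on a neighbourhood of that point.

Shrink the neighbourhood so that each $\rho$ in it is irreducible on $\mathbf{RB}_2$. The central elements $c$ and $t^2$ then act by scalars. If $\xi$ is a common eigenvector of $q_1$ and $q_2$, then $\xi$ and $t\xi$ form a basis. After rescaling, this basis identifies the restriction of $\rho$ to $\mathbf{RB}_2$ with some $W(w',x',\tau')$. The scalar $\rho(c)$ supplies the character of $\mathbf B_n$. ∎
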